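\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DTL}{\mathcal{DTL}}
\newcommand{\N}{\mathbb N}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\hf}{{\ast}}
\newcommand{\ev}{\#}
\newcommand{\ty}{\mathbf t}
\newcommand{\tr}{\mathfrak s}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Nx}{\mathsf N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Dynamic Topological Logic of Measure-Preserving Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic Topological Logic ($\DTL$) is a modal framework for continuous maps on topological spaces, with operators for `interior', `next' and `henceforth'. One reason for introducing it was that it can state the Poincar\'e recurrence theorem. We study what else becomes valid in the presence of an invariant probability measure, and whether it can be axiomatized.

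Under the usual pointwise semantics, we show that the logic of all measure-preserving systems is recursively enumerable, and that all of its validities follow from the conclusion of Poincar\'e's theorem. The answer changes when null sets are disregarded. The logic of ergodic systems is then the logic of finite irreducible Markov chains and is $\Pi^0_1$-complete: its non-theorems can be enumerated, but its theorems cannot. Without ergodicity the logic is $\Pi^1_1$-complete. Finally, the pointwise logic of Lebesgue-measure-preserving maps of $[0,1]$, singled out by Kremer and Mints, is $\Pi^1_1$-hard.
\end{abstract}

\section{Introduction}

{\em Dynamic Topological Logic} ($\DTL$) describes a continuous map $f$ on a topological space $X$ with three modalities: $\Box$ for the interior, $\nx$ for `next' and $\hf$ for `henceforth' \cite{adn,km}. Kremer and Mints added the last one in order to reach asymptotic properties, and their leading example came from ergodic theory. Write $\Diamond$ and $\ev$ for the duals of $\Box$ and $\hf$. If $f$ preserves a probability measure that is positive on non-empty open sets, then Poincar\'e's recurrence theorem makes
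\[\Box p\to\Diamond\nx\ev\Box p\]
valid. Kremer and Mints accordingly drew attention to the logic of the continuous maps of $[0,1]$ that preserve Lebesgue measure.

To our knowledge, it has remained unknown whether this logic, or that of measure-preserving systems in general, can be axiomatized. The closest results are the following.

\begin{enumerate}
\item Arbitrary systems:

$\DTL$ is undecidable \cite{konev}. Fern\'andez-Duque proved that it is recursively enumerable \cite{fd} and axiomatized it in an extended language \cite{fdax}.

\item Special classes of systems:

The logic of homeomorphisms is not recursively enumerable \cite{wolter}, while that of minimal systems is decidable \cite{fdmin}. Complete metric spaces validate more formulas than arbitrary spaces \cite{fdmet}. The enumerability problem for Aleksandroff spaces was recently settled in \cite{vf}.

\item Intuitionistic fragments:

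There is a decidable intuitionistic temporal logic that can express Poincar\'e recurrence \cite{fditl}. It speaks only about open sets.

\item Semantics modulo null sets:

Scott proposed interpreting $\Box$ on measurable sets modulo null sets. Completeness is known for the spatial language \cite{fdmeas} and for the language with $\Box$ and $\nx$ \cite{lando}. These results involve neither $\hf$ nor invariance of the measure. A different modal approach to ergodic theory, without topological interior, is begun in \cite{bgm}.
\end{enumerate}

We answer the question for both the pointwise semantics and Scott's almost-everywhere semantics.

\begin{enumerate}
\item[(A)] The pointwise logic of measure-preserving systems is recursively enumerable and undecidable. It equals the logic of the systems in which every non-empty open set is visited infinitely often by some orbit. It does not change if we admit only Borel measures on separable metric spaces (Theorem \ref{thmA}).

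\item[(B)] A formula is satisfiable with positive measure on an ergodic system if and only if it is satisfiable on a finite irreducible Markov chain. The almost-everywhere logic of ergodic systems is $\Pi^0_1$-complete (Theorems \ref{thmB} and \ref{thmBhard}).

\item[(C)] The almost-everywhere logic of all measure-preserving systems is $\Pi^1_1$-complete (Theorem \ref{thmC}).

\item[(D)] The pointwise logic of Lebesgue-measure-preserving maps of $[0,1]$ is $\Pi^1_1$-hard (Theorem \ref{thmD}).
\end{enumerate}

Both (B) and (C) also hold for Borel measures on the Cantor set. Of the four logics, only the first has a recursive axiomatization. Part (B) reverses the main theorem of \cite{fd}: there it is validity that has finite witnesses, and here it is satisfiability.

Our upper bounds build on the non-deterministic quasimodels of \cite{fd} and on Kruskal's Tree Theorem, which was brought into the subject in \cite{konev,gkwz}. Finite quasimodels were used for minimal systems in \cite{fdmin}. The lower bounds start from the observation of \cite{konev} that $\DTL$ can simulate machines, though only with errors. We show how an invariant measure removes these errors.

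In \S\ref{secbasic} we define the two semantics, and in \S\ref{secqm} we review quasimodels. Part (A) is proved in \S\ref{secclose} by closing orbits into loops. In \S\ref{secmarkov} we extract a finite Markov chain from an ergodic model. The lower bound in (B) is proved in \S\ref{seccount}, and (C) and (D) are proved in \S\ref{secclock} and \S\ref{secint}.

\section{Measure-preserving systems}\label{secbasic}

Formulas are built from countably many variables with $\neg$, $\wedge$, $\Box$, $\nx$ and $\hf$. We put $\Diamond=\neg\Box\neg$ and $\ev=\neg\hf\neg$. A {\em system} is a topological space $X$ with a continuous map $f:X\to X$. A {\em model} adds a valuation $V$, which assigns subsets of $X$ to the variables and is extended by the Boolean operations and by
\[V(\Box\psi)=V(\psi)^\circ,\qquad V(\nx\psi)=f^{-1}V(\psi),\qquad V(\hf\psi)=\bigcap_{n\geq0}f^{-n}V(\psi).\]
The sets $V(\psi)$ are {\em definable}. The model {\em satisfies} $\psi$ if $V(\psi)\neq\varnothing$, and $\psi$ holds {\em globally} if $V(\psi)=X$. $\DTL$ is the set of formulas that hold globally in every model.

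Preimages under a continuous open map commute with the interior. If such a map also commutes with the dynamics, then pulling back the valuation pulls back every definable set.

\begin{defn}[measure-preserving system]
A {\em measure-preserving system} is a system with a probability measure $\mu$, defined on a $\sigma$-algebra containing the open sets, such that $f$ is measurable, $\mu f^{-1}=\mu$, and non-empty open sets have positive measure. It is a {\em Cantor system} if $X$ is homeomorphic to the Cantor set and $\mu$ is a Borel measure.
\end{defn}

Ergodicity and mixing have their usual meanings \cite{walters}. By Poincar\'e's theorem, almost every point of a measurable set $E$ returns to $E$ infinitely often. In an ergodic system with $\mu(E)>0$, almost every point of $X$ visits $E$ infinitely often.

The {\em pointwise logic} of a class of systems consists of the formulas that hold globally in all models based on them. Here valuations need not be measurable. The second semantics ignores null sets.

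\begin{defn}[measure model]
A {\em measure model} is a measure-preserving system with a measurable valuation $V$. It is extended to formulas as above, except that $V(\Box\psi)$ is an open set of maximal measure among the open sets $U$ with $\mu(U\setminus V(\psi))=0$. It {\em satisfies} $\psi$ if $\mu(V(\psi))>0$.
\end{defn}

These sets $U$ are closed under countable unions. Hence the maximum is attained, and $V(\Box\psi)$ contains every such $U$ up to a null set. In particular each $V(\psi)$ is determined up to a null set. The {\em almost-everywhere logic} of a class consists of the formulas that have measure one in all measure models based on it.

\subsection{Restricting models}

\begin{lem}\label{restrict}
Consider a model or a measure model, and call a definable set {\em negligible} if it is empty in the first case and null in the second. Suppose that $f(Y)\subseteq Y$ and that $Y$ meets exactly those definable sets that are not negligible. Give $Y$ the topology generated by the traces of the open definable sets. Then $Y$ is a model in which each $\psi$ holds, pointwise, exactly on $Y\cap V(\psi)$.
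\end{lem}

\begin{proof}
The open definable sets are closed under finite intersections and under $f^{-1}$. So their traces form a basis, and $f$ is continuous on $Y$.

We use induction on $\psi$; only $\Box$ needs attention. The definable set $V(\Box\psi)\setminus V(\psi)$ is negligible, so $Y\cap V(\Box\psi)$ is an open subset of $Y\cap V(\psi)$. Conversely, let $U$ be open and definable with $Y\cap U\subseteq V(\psi)$. Then $U\setminus V(\psi)$ misses $Y$ and so is negligible. Hence $U\setminus V(\Box\psi)$ is negligible too, and misses $Y$.
\end{proof}

\begin{defn}[conservative model]
A model is {\em conservative} if $\psi\to\nx\ev\psi$ holds globally for every formula $\psi$. A set $E$ is {\em invariant} if $f^{-1}E=E$.
\end{defn}

\begin{lem}\label{conserv}
\begin{enumerate}
\item A formula satisfied in a measure model is satisfied in a conservative model. If the system is ergodic, the formula is satisfied in a model consisting of one orbit that visits every non-empty definable set infinitely often.
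\item In a conservative model, a definable set $E$ is invariant as soon as $E\subseteq f^{-1}E$ or $f^{-1}E\subseteq E$.
\item If $\varphi\wedge\Box\hf\alpha$ is satisfied in a conservative model, then $\varphi$ is satisfied in a conservative model in which $\alpha$ holds globally.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $Y$ be the complement of the union of the null definable sets. These are countably many and closed under $f^{-1}$, so Lemma \ref{restrict} applies. By Poincar\'e's theorem $V(\psi\wedge\neg\nx\ev\psi)$ is null, so it misses $Y$. In the ergodic case, almost every point of $Y$ visits every definable set of positive measure infinitely often. Apply Lemma \ref{restrict} to the orbit of one such point.

2. If $E\subseteq f^{-1}E$, no point of $f^{-1}E\setminus E$ returns to that set, so it is empty. For the other case take complements.

3. By part 2, $V(\hf\alpha)$ is invariant. Let $G$ be its interior. Then $f^{-1}G$ is an open subset of $V(\hf\alpha)$, so $f^{-1}G\subseteq G$ and $G$ is invariant. Restricting to an open invariant subspace does not affect truth.
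\end{proof}

\subsection{Passing to metric spaces}

The models we construct will often fail to be Hausdorff. Two lemmas repair this. The first uses Ponomarev's representation of first-countable spaces as open images of metric spaces \cite{pon}.

\begin{lem}\label{metric}
Suppose that $\varphi$ is satisfied on a system whose periodic points are dense. Then $\varphi$ is satisfied pointwise on a measure-preserving system whose space is separable and metrizable, whose measure is Borel, and whose periodic points are dense.
\end{lem}

\begin{proof}
Choose a point in each non-empty definable set and a periodic point in each non-empty open definable set. Applying Lemma \ref{restrict} to the union of their orbits, we may assume that $X$ is countable and has a countable basis $U_0,U_1,\dots$.

Assign to the points $x$ distinct classes $K_x\subseteq2^\N$ of equality modulo finite changes. Let $P\subseteq\N^\N\times2^\N$ consist of the pairs $(s,c)$ such that, for some $x$, we have $c\in K_x$ and the range of $s$ is $\{j:x\in U_j\}$. Put $\pi(s,c)=x$. This map is continuous and onto. It is open, since it sends the basic set that fixes the first $k$ terms of $s$ and $c$ onto $\bigcap_{i<k}U_{s(i)}$.

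Let $Z=\{\vec z\in P^\N:\pi(z_{n+1})=f(\pi(z_n))\text{ for all }n\}$, with the shift. The map $\vec z\mapsto\pi(z_0)$ is continuous, onto and commutes with the dynamics. It sends the basic set given by $z_n\in B_n$ for $n\leq N$ onto $\bigcap_{n\leq N}f^{-n}\pi(B_n)$. So it is open, and $Z$ satisfies $\varphi$. A periodic point of this image, taken with a period greater than $N$, lifts to a periodic point of the basic set.

Thus $Z$ has countably many periodic orbits with dense union. A convex combination of their uniform measures, with positive weights, is the required measure.
\end{proof}

\begin{lem}\label{cantor}
A formula satisfied in a measure model is satisfied in a measure model on a Cantor system. The new system is ergodic, or mixing, if the original one is.
\end{lem}

\begin{proof}
List the sets $V(\Box\psi)$ as $U_0,U_1,\dots$ and the variables as $p_0,p_1,\dots$. Draw $x$ according to $\mu$. Given $x$, draw independent bits $b^n_{jk}$ and $c^n_{jk}$ for $n,j,k\in\N$ as follows.
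\begin{itemize}
\item $b^n_{jk}$ is a fair coin if $f^n(x)\in U_j$, and is $0$ otherwise.
\item $c^n_{jk}=1$ with probability $2/3$ if $f^n(x)\in V(p_j)$, and with probability $1/3$ otherwise.
\end{itemize}
The bits form a point $z$ of a Cantor space $Z$, and the law of $z$ is invariant under the shift in $n$. This law has no atoms, so its support carries a Cantor system. That system is a factor of the product of the original one with a Bernoulli shift, so it inherits ergodicity and mixing.

Let $z\in V'(p_j)$ when the ones in $(c^0_{jk})_k$ have limiting frequency $2/3$. We show by induction that, almost surely, $z\in V'(\psi)$ if and only if $x\in V(\psi)$. For variables this is the law of large numbers, and the only other case needing proof is $\Box\psi$.

Let $V(\Box\psi)=U_j$. The open set $\{z:\exists k\ b^0_{jk}=1\}$ almost surely coincides with the event $x\in U_j$. So up to a null set it is contained in $V'(\psi)$, and hence in $V'(\Box\psi)$.

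Conversely, let $B$ be a cylinder contained in $V'(\psi)$ up to a null set. Let $U$ be the intersection of the open sets $f^{-n}U_i$ over the bits $b^n_{ik}$ that $B$ sets to $1$. The conditional probability of $z\in B$ given $x$ is positive exactly when $x\in U$. So up to a null set $U$ is contained in $V(\psi)$, and hence in $V(\Box\psi)$. Thus $z\in B$ almost surely implies $x\in V(\Box\psi)$. Since $V'(\Box\psi)$ is a countable union of such cylinders, we are done.
\end{proof}

\section{Non-deterministic quasimodels}\label{secqm}

We recall the notions we need from \cite{fd}. A {\em $\varphi$-type} contains exactly one of $\psi$ and $\neg\psi$ for each subformula $\psi$ of $\varphi$, in accordance with the Boolean connectives. We identify a type with its conjunction, and write $\tau(x)$ for the type of a point $x$ of a model.

A {\em typed frame} $\langle W,R,t\rangle$ is a preorder labelled by types, such that $\Box\psi\in t(w)$ if and only if $\psi\in t(v)$ for all $v\in R(w)$. Its open sets are the upward closed sets. A relation $g$ is {\em continuous} if preimages of open sets are open. For frames this says that if $w\mathrel gv$ and $w'\in R(w)$, then $w'\mathrel gv'$ for some $v'\in R(v)$.

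A pair of types $(\ty,\ty')$ is {\em sensible} if, for subformulas of $\varphi$,
\[\nx\psi\in\ty\Leftrightarrow\psi\in\ty',\qquad \hf\psi\in\ty\Leftrightarrow(\psi\in\ty\text{ and }\hf\psi\in\ty').\]
A formula $\neg\hf\psi$ is an {\em eventuality}, and a type containing $\neg\psi$ {\em fulfils} it. An infinite sequence of types is {\em realizing} if each eventuality in it is fulfilled at the same or a later position.

\begin{defn}[quasimodel]
A {\em quasimodel} is a typed frame with a continuous serial relation $g$ such that related worlds have sensible types, and each eventuality in $t(w)$ is fulfilled on some $g$-path from $w$. It {\em satisfies} the formulas that occur in its types.
\end{defn}

The {\em limit model} of a quasimodel consists of its realizing paths, with the shift and the basis of sets
\[R_N(\vec w)=\{\vec v:v_n\in R(w_n)\text{ for all }n\leq N\}.\]
A variable holds at $\vec w$ when it belongs to $t(w_0)$.

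\begin{thm}[{\cite[Lemmas 4.2 and 4.8, Theorems 6.9 and 7.9]{fd}}]\label{old}
\leavevmode
\begin{enumerate}
\item Every world of a $\varphi$-typed quasimodel begins a realizing path. A subformula of $\varphi$ holds at a point $\vec w$ of the limit model if and only if it belongs to $t(w_0)$.
\item Every satisfiable $\varphi$ is satisfied in a $\varphi$-typed quasimodel in which all the sets $R(w)$ are finite.
\item $\DTL$ is recursively enumerable.
\end{enumerate}
\end{thm}

\begin{defn}[states]
Take the disjoint union of one copy of each finite $\varphi$-typed frame, and call its worlds {\em states}. For a relation $S$ between types, let $\leq_S$ be the largest continuous relation between states whose pairs all have types related by $S$. We write $\sqsubseteq$ for $\leq_S$ when $S$ is equality, and $\rra$ when $S$ is the set of sensible pairs.
\end{defn}

Compositions of continuous relations are continuous. Hence $\sqsubseteq$ is a preorder, and
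\begin{equation}\label{compose}
a\sqsubseteq a'\rra b'\sqsubseteq b\quad\text{implies}\quad a\rra b.
\end{equation}
The restriction of $\rra$ to an open set of states is again continuous.

An {\em embedding} of finite labelled trees is an injection that preserves the root, the labels and the ancestor relation. By Kruskal's theorem \cite{kruskal}, finite trees over a finite set of labels are well-quasi-ordered by embeddability. The following is essentially \cite[Lemma 7.2]{fd}.

\begin{lem}\label{wqo}
The relation $\sqsubseteq$ is a well-quasi-order.
\end{lem}

\begin{proof}
Represent a state $a$ by the tree of the $R$-sequences that start at $a$ and enter a new cluster at each step. Label a sequence by the set of types in the cluster of its last term, and label the root also by $t(a)$. Suppose that the tree of $a$ embeds in that of $b$. Relating worlds of equal type in corresponding clusters gives a continuous relation, so $a\sqsubseteq b$.
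\end{proof}

The language has no universal modality, but the next lemma lets us use global assumptions nonetheless.

\begin{lem}\label{global}
Let $\alpha_0=\alpha$ and $\alpha_{k+1}=\Box\hf\alpha_k$. If $\varphi\wedge\alpha_k$ is satisfiable for every $k$, then $\varphi$ is satisfied in a model in which $\alpha$ holds globally.
\end{lem}

\begin{proof}
For each $m$, take a quasimodel $\mathfrak D_m$ satisfying $(\varphi\wedge\alpha)\wedge\alpha_m$, as in Theorem \ref{old}.2. A world $w$ of $\mathfrak D_m$ determines a $(\varphi\wedge\alpha)$-typed state $[w]$, obtained by restricting the types on $R(w)$. If $w\mathrel gv$, then $[w]\rra[v]$.

Let $Q_k$ be the set of states $a$ such that $a\sqsubseteq[w]$ for some world $w$ of some $\mathfrak D_m$ with $m\geq k$ and $\alpha_k\in t(w)$. These sets are downward closed under $\sqsubseteq$ and decrease with $k$. By Lemma \ref{wqo} there is a $k$ with $Q_k=Q_{k+1}$. Call this set $Q$.

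Let $a\in Q$, and choose $w$ with $a\sqsubseteq[w]$ and $\Box\hf\alpha_k\in t(w)$. Each $a'\in R(a)$ satisfies $a'\sqsubseteq[v]$ for some $v\in R(w)$, and $\alpha_k\in t(v)$. So $Q$ is open. Every world on a $g$-path $w,w_1,w_2,\dots$ has $\alpha_k$ in its type, so $a\rra[w_1]\rra[w_2]\rra\cdots$ is a path in $Q$. Hence $a$ has a successor in $Q$, and its eventualities are fulfilled along paths in $Q$.

Thus $Q$ with $\rra$ is a quasimodel. All of its types contain $\alpha$, and one contains $\varphi$. Take its limit model.
\end{proof}

\section{Closing orbits}\label{secclose}

\begin{defn}[Poincar\'e system]
A {\em Poincar\'e system} is a system in which every non-empty open set is visited infinitely often by some orbit.
\end{defn}

These are exactly the systems that validate $\Box p\to\Diamond\hf\ev\Box p$, and they include all measure-preserving systems. This formula is stronger than the one in the Introduction. The shift on the eventually zero binary sequences validates that one, but is not a Poincar\'e system.

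We will turn a model on a Poincar\'e system into one whose periodic points are dense. To do so we allow orbits to jump inside open sets where $\varphi$ cannot detect the jump.

\subsection{Cell systems}

Fix $\varphi$ and a model. A non-empty open set is {\em homogeneous} if every $\varphi$-type realized in it is realized on a dense subset of it.

\begin{defn}[cell system]\label{cell}
A {\em cell system} is a finite family of pairwise disjoint homogeneous open sets $O_i$ with dense union, the {\em cells}, together with non-empty sets of types $S_i$, subject to the following condition. Whenever $\ty\in S_i$, $n\geq0$ and $U\subseteq O_i\cap f^{-n}O_j$ is open and non-empty, there is $y\in U$ such that
\begin{enumerate}
\item $\tau(y)=\ty$ and $\tau(f^n(y))\in S_j$;
\item for infinitely many $m$, the point $f^m(y)$ lies in $O_i$ and has type $\ty$.
\end{enumerate}
\end{defn}

\begin{lem}\label{poincell}
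Every model on a Poincar\'e system has a cell system.
\end{lem}

\begin{proof}
For a non-empty open set $U$, let $C(U)$ be the set of types realized in $U$. Let $S(U)$ be the set of types $\ty$ such that some orbit lies in $U$ with type $\ty$ infinitely often. Both sets are non-empty and monotone in $U$. Call the pair $(C(U),S(U))$ the {\em value} of $U$, and call $U$ {\em stable} if all of its non-empty open subsets have the same value. By finiteness, every non-empty open set has a stable subset.

For each value $i=(C,S)$ of a stable set, let $O_i$ be the union of the stable sets with that value, and let $S_i=S$. The sets $O_i$ are disjoint and homogeneous, and their union is dense.

Let $\ty$, $n$ and $U$ be as in Definition \ref{cell}. Shrinking $U$, we may assume that it is stable and that $f^n(U)\subseteq U'$ for some stable $U'\subseteq O_j$. Since $\ty\in S(U)$, some orbit visits $U$ with type $\ty$ infinitely often. Infinitely many of these visits are followed, $n$ steps later, by one and the same type $\ty'$. Then $\ty'\in S(U')=S_j$. Take one of these visits as $y$.
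\end{proof}

A cell system can also be requested by a formula. Let $r$ be a variable not occurring in $\varphi$. For sets of types $\varnothing\neq S\subseteq C$ put
\[O_{C,S}=\Box\Big(\bigvee C\wedge\bigwedge_{\ty\in C}\Diamond\ty\wedge\big(r\to\bigvee S\big)\wedge\bigwedge_{\ty\in S}\Diamond(r\wedge\ty)\Big),\]
and let
\[\mathrm{Rec}_\varphi=\Diamond r\wedge(r\to\nx r)\wedge\bigwedge_{C,S}\ \bigwedge_{\ty\in S}\big(r\wedge\ty\wedge O_{C,S}\to\nx\ev(\ty\wedge O_{C,S})\big).\]

\begin{lem}\label{reccell}
A model in which $\mathrm{Rec}_\varphi$ holds globally has a cell system. If the periodic points of a model are dense and $r$ denotes the set of periodic points, then $\mathrm{Rec}_\varphi$ holds globally.
\end{lem}

\begin{proof}
The second claim is immediate. For the first, take as cells the non-empty sets $V(O_{C,S})$, each with its set $S$. They are homogeneous. They are disjoint, since $C$ is the set of types realized arbitrarily near any point of the cell, and $S$ is the corresponding set for $r$-points.

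Inside any non-empty open set, choose a non-empty open subset that minimizes the number of types realized plus the number of types realized by $r$-points. Since $V(r)$ is dense, this subset lies in a cell. So the cells have dense union.

Given $\ty$, $n$ and $U$, take any $y\in U$ satisfying $r\wedge\ty$. Its whole orbit satisfies $r$. So $\tau(f^n(y))\in S_j$, and the last conjunct of $\mathrm{Rec}_\varphi$ applies at each return.
\end{proof}

\subsection{The space of chains}

\begin{prop}\label{closing}
If $\varphi$ is satisfied in a model with a cell system, then it is satisfied on a system whose periodic points are dense.
\end{prop}

\begin{proof}
Write $x\approx y$ if $x=y$, or if $x$ and $y$ lie in the same cell and have the same type. This is an equivalence relation. A {\em chain} is a finite or infinite sequence with $x_{n+1}\approx f(x_n)$ for all $n$. Consecutive terms of a chain have sensible types. Let $Y\subseteq X^\N$ be the space of realizing infinite chains, with the product topology and the shift. Every finite chain extends to an element of $Y$ by following $f$.

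Let $U$ be open. By homogeneity, the points $x$ such that $f(x)\approx y$ for some $y\in U$ form the open set
\[f^{-1}U\cup\bigcup\{f^{-1}O_i:O_i\cap U\neq\varnothing\}.\]
It follows that, for open $U_0,\dots,U_N$, the starting points of the chains with $x_n\in U_n$ for $n\leq N$ form an open set. So the projection $\vec x\mapsto x_0$ is open, as well as continuous and onto.

Let a variable hold at $\vec x$ when it holds at $x_0$. By induction, the same is then true of every subformula of $\varphi$. The step for $\Box$ uses that the projection is continuous and open. The steps for $\nx$ and $\hf$ use that the chains are sensible and realizing. Hence $Y$ satisfies $\varphi$.

\medskip
\noindent{\bf Claim.} {\em Let $x_0,\dots,x_N$ be a chain with $x_0\in O_i$, let $U_n$ be an open neighborhood of $x_n$ for $n\leq N$, and let $\ty\in S_i$. There is a periodic $\vec y\in Y$ such that $y_0\in O_i$, $\tau(y_0)=\ty$ and $y_n\in U_n$ for all $n\leq N$.}
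\medskip

We may assume that $U_0\subseteq O_i$, and we use induction on $N$.

\paragraph{Case 1: $x_n=f^n(x_0)$ for all $n\leq N$.} Apply Definition \ref{cell} to $U=\bigcap_{n\leq N}f^{-n}U_n$, with $n=0$ and $j=i$, to get $y$. Choose $m>N$ such that $f^m(y)\approx y$ and every eventuality of $\ty$ is fulfilled on the orbit of $y$ before time $m$. Let $\vec y$ repeat the word $y,f(y),\dots,f^{m-1}(y)$.

\paragraph{Case 2: there is a least $n$ with $x_n\neq f^n(x_0)$.} Then $n\geq1$, and both points lie in one cell $O_j$. Apply Definition \ref{cell} to
\[U=f^{-n}O_j\cap\bigcap_{k<n}f^{-k}U_k\]
to get $y$, and choose $m>N$ as in Case 1. Since $\tau(f^n(y))\in S_j$, we can apply the induction hypothesis to $x_n,\dots,x_N$ with this type. It gives a periodic chain $\vec z$ that passes through $U_n,\dots,U_N$ and has $z_0\approx f^n(y)$. Take a period $l>N$ of $\vec z$, and let $\vec y$ repeat the word
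\[y,\dots,f^{n-1}(y),\ z_0,\dots,z_{l-1},\ f^n(y),\dots,f^{m-1}(y).\]
This is a chain, because $f(z_{l-1})\approx z_0\approx f^n(y)$.

\medskip
In both cases $\vec y$ is realizing. An eventuality that is never fulfilled belongs to every later type, and so to $\tau(y)$. But the eventualities of $\tau(y)$ are fulfilled among $y,\dots,f^{m-1}(y)$, which occur in every period. This proves the Claim.

A non-empty basic open subset of $Y$ is given by open sets $U_0,\dots,U_N$ through which some chain passes. The starting points of such chains form a non-empty open set, which meets a cell. By the Claim, the basic set contains a periodic point.
\end{proof}

\begin{thm}\label{thmA}
The following are equivalent under the pointwise semantics.
\begin{enumerate}
\item $\varphi$ is satisfiable on a measure-preserving system.
\item $\varphi$ is satisfiable on a Poincar\'e system.
\item $\varphi\wedge(\Box\hf)^k\mathrm{Rec}_\varphi$ is satisfiable for every $k$.
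\item $\varphi$ is satisfiable on a separable metrizable measure-preserving system with a Borel measure and dense periodic points.
\end{enumerate}
The pointwise logic of measure-preserving systems is recursively enumerable and undecidable.
\end{thm}

\begin{proof}
Statement 4 implies 1, and 1 implies 2 by Poincar\'e's theorem. Statement 4 also implies 3, by Lemma \ref{reccell}. Each of 2 and 3 yields a model of $\varphi$ with a cell system, the former by Lemma \ref{poincell} and the latter by Lemmas \ref{global} and \ref{reccell}. Proposition \ref{closing} and Lemma \ref{metric} then give 4.

So $\psi$ belongs to the logic if and only if $(\Box\hf)^k\mathrm{Rec}_{\neg\psi}\to\psi$ belongs to $\DTL$ for some $k$. By Theorem \ref{old}.3 this condition is recursively enumerable.

For undecidability, take a new variable $q$, and obtain $\varphi^q$ from $\varphi$ by recursively replacing each $\Box\psi$ with $\Box(\hf q\to\psi)$. If $\hf q\wedge\varphi^q$ is satisfied in a model, then $\varphi$ is satisfied on the subspace $V(\hf q)$. Conversely, the map $x\mapsto(f^n(x))_n$ embeds any system in the shift on $X^\N$, whose periodic points are dense, and we may let $q$ denote the image. By Lemma \ref{metric}, $\varphi$ is therefore satisfiable if and only if $\hf q\wedge\varphi^q$ is satisfiable on a measure-preserving system. The former problem is undecidable \cite{konev}.
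\end{proof}

In particular, the calculus of \cite{fdax} proves exactly the formulas of this logic once we allow, as a last step, the inference from $(\Box\hf)^k\mathrm{Rec}_{\neg\psi}\to\psi$ to $\psi$.

\section{Finite Markov models}\label{secmarkov}

We now turn to the almost-everywhere semantics. A relation is {\em strongly connected} if there is a path of positive length from any world to any world.

\begin{defn}[Markov system]
Let $g$ be a continuous, strongly connected relation on a finite preorder $\langle W,R\rangle$. Its {\em Markov system} is the set of all infinite $g$-paths, with the shift and the basis of sets $R_N(\vec w)$. Its measure is the stationary law of the Markov chain that moves from each world to a uniformly chosen successor.
\end{defn}

A Markov system is ergodic, and it is mixing if $w\mathrel gw$ for some $w$. The map $\vec w\mapsto w_0$ is continuous, and it sends $R_N(\vec w)$ onto $R(w_0)$ because $g$ is continuous. So it is open.

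Call a set of paths {\em cylindrical} if it depends on finitely many coordinates. Basic open sets are cylindrical, and non-empty cylindrical sets have positive measure. Hence the two interpretations of $\Box$ agree on cylindrical sets. Moreover, if $E$ depends only on the coordinates up to $k$, then $\vec w\in\cl E$ exactly when $R_k(\vec w)$ meets $E$, again by continuity of $g$. So closures of cylindrical sets are cylindrical. Thus, if the variables depend only on the first coordinate, formulas without $\hf$ have the same meaning under both semantics.

\begin{lem}\label{markov}
If a finite, strongly connected quasimodel satisfies $\varphi$, then so does a measure model on its Markov system.
\end{lem}

\begin{proof}
Interpret variables by the type of the first world. By induction, each subformula $\psi$ of $\varphi$ holds, up to a null set, on the cylindrical set $\{\vec w:\psi\in t(w_0)\}$. The step for $\Box$ follows from the remarks above, and the step for $\nx$ from sensibility. For $\hf$, note also that almost every path visits every world infinitely often, and is therefore realizing.
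\end{proof}

\subsection{Describing a point by one state}

For the converse we attach to each point a single finite state that records all the finite patterns near it. This is in the spirit of the finite representations of ideals in \cite{fg}.

In this section a {\em tree} is a finite rooted tree labelled by $\varphi$-types. For a point $x$ of a space labelled by types, such as a model or a typed frame, we define a set of trees $I(x)$ by recursion. A tree belongs to $I(x)$ if its root is labelled by the type of $x$, and $x\in\cl\{y:\tr\in I(y)\}$ for each immediate subtree $\tr$. Any tree that embeds in a member of $I(x)$ belongs to $I(x)$.

Given a relation $S$ between types, an {\em $S$-relabelling} of a tree replaces the label $\ty$ of each node by some $\ty'$ with $(\ty,\ty')\in S$.

\begin{lem}\label{relabel}
Let $a$ and $b$ be states. If every tree in $I(a)$ has an $S$-relabelling in $I(b)$, then $a\leq_Sb$. In particular, $I(a)\subseteq I(b)$ implies $a\sqsubseteq b$.
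\end{lem}

\begin{proof}
Consider the relation between states described by the hypothesis. One-node trees show that related states have types related by $S$. It remains to prove that the relation is continuous.

Let $a$ be related to $b$, and suppose that $a'\in R(a)$ is related to no $b'\in R(b)$. For each of the finitely many $b'$, choose a tree in $I(a')$ with no $S$-relabelling in $I(b')$. Identify the roots of these trees, and place the result under a new root labelled $t(a)$. This tree belongs to $I(a)$. An $S$-relabelling of it in $I(b)$ would give some $b'\in R(b)$ for which all the chosen trees have $S$-relabellings in $I(b')$, a contradiction.
\end{proof}

\begin{prop}\label{profile}
To each point $x$ of a model we can assign a state $\|x\|$ so that
\begin{enumerate}
\item $I(\|x\|)=I(x)$;
\item for each $v\in R(\|x\|)$ there is a point $y$ with $\|y\|\sqsubseteq v$;
\item $\|x\|\rra\|f(x)\|$.
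\end{enumerate}
\end{prop}

\begin{proof}
1. By Kruskal's theorem there is a finite set $B$ of trees outside $I(x)$ such that some member of $B$ embeds in each tree outside $I(x)$. Let $\Gamma$ consist of the members of $B$, their subtrees, and all one-node trees. For a point $y$ put
\[\Gamma(y)=\big\{\tr\in\Gamma:y\in\cl\{z:\tr\in I(z)\}\big\},\qquad[y]=(\tau(y),\Gamma(y)).\]
Label $[y]$ by $\tau(y)$, and let $[z]\in R([y])$ when $\Gamma(z)\subseteq\Gamma(y)$. This gives a finite labelled preorder. The map $y\mapsto[y]$ is continuous, so $I(y)\subseteq I([y])$.

Conversely, we show by induction on $\tr\in\Gamma$ that $\tr\in I([y])$ implies $\tr\in I(y)$. Each immediate subtree $\tr'$ belongs to $I([z])$ for some $[z]\in R([y])$. By the induction hypothesis $\tr'\in I(z)$, so $\tr'\in\Gamma(z)\subseteq\Gamma(y)$, as required.

Since $\Gamma$ contains the one-node trees, the types occurring in $R([y])$ are exactly those realized arbitrarily near $y$. So we have a typed frame. The set $I([x])$ contains no member of $B$ and is closed under passing to embedded trees, so $I([x])=I(x)$. Put $\|x\|=[x]$.

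2. We have $v=[y]$ for some $y$, and $I(\|y\|)=I(y)\subseteq I(v)$. Apply Lemma \ref{relabel}.

3. By Lemma \ref{relabel}, it suffices to show for all $x$ that each tree in $I(x)$ has a sensible relabelling in $I(f(x))$. We use induction on the tree, and relabel the root by $\tau(f(x))$. Let $\tr$ be an immediate subtree. By the induction hypothesis, $\{y:\tr\in I(y)\}$ is covered by the finitely many sets $\{y:\tr'\in I(f(y))\}$, where $\tr'$ ranges over the sensible relabellings of $\tr$. So $x$ lies in the closure of one of them. By continuity, $f(x)\in\cl\{z:\tr'\in I(z)\}$ for that $\tr'$.
\end{proof}

\subsection{Completeness for Markov systems}

\begin{thm}\label{thmB}
The following are equivalent.
\begin{enumerate}
\item $\varphi$ is satisfied in a measure model on an ergodic system.
\item $\varphi$ is satisfied in a finite, strongly connected quasimodel.
\item $\varphi$ is satisfied in a measure model on a Markov system.
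\item $\varphi$ is satisfied in a measure model on an ergodic Cantor system.
\end{enumerate}
Hence the complement of the almost-everywhere logic of ergodic systems is recursively enumerable.
\end{thm}

\begin{proof}
In view of Lemmas \ref{markov} and \ref{cantor}, we need only show that 1 implies 2. By Lemma \ref{conserv}, $\varphi$ is satisfied in a model consisting of an orbit $x_0,x_1,\dots$ that visits every non-empty definable set infinitely often.

Choose a non-empty open set that realizes as few types as possible, and let $C$ be its set of types. Then
\[O=V\Big(\Box\big(\bigvee C\wedge\bigwedge_{\ty\in C}\Diamond\ty\big)\Big)\]
is non-empty. By Lemma \ref{restrict} we may discard an initial segment of the orbit and assume that $x_0\in O$. For $x\in O$, the set $I(x)$ consists of all trees with labels in $C$ and root label $\tau(x)$. So Lemma \ref{relabel} gives:
\begin{equation}\label{cluster}
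\text{if }x,y\in O,\ v\in R(\|x\|)\text{ and }t(v)=\tau(y),\text{ then }v\sqsubseteq\|y\|.
\end{equation}

Choose $K$ so large that the following hold.
\begin{enumerate}
\item[(i)] Every type realized in the model is realized by some $x_m$ with $m\leq K$.
\item[(ii)] Every type in $C$ is realized by some $x_m\in O$ with $1\leq m\leq K$.
\item[(iii)] For every $n$ there is $m$ with $1\leq m\leq K$ and $\|x_m\|\sqsubseteq\|x_n\|$.
\end{enumerate}
Condition (iii) can be met for all $n\geq1$ by Lemma \ref{wqo}, and for $n=0$ it follows from (ii) and (\ref{cluster}). Next choose $N>K$ with $x_N\in O$ and $\tau(x_N)=\tau(x_0)$, so that $\|x_N\|\sqsubseteq\|x_0\|$. Put
\[Q=\bigcup_{n\leq N}R(\|x_n\|).\]
This is a finite open set of states. We claim that $\rra$ is strongly connected on it. Let $v\in Q$.

By Proposition \ref{profile}.2 and (iii), we have $\|x_m\|\sqsubseteq v$ for some $m$ with $1\leq m\leq K$. By (\ref{compose}),
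\[\|x_0\|\rra\cdots\rra\|x_{m-1}\|\rra v.\]

In the other direction, let $v\in R(\|x_n\|)$ with $n\leq N$. By continuity of $\rra$, there is a path in $Q$ from $v$ to some $v'\in R(\|x_N\|)$. The type of $v'$ is in $C$, so (ii) and (\ref{cluster}) give $v'\sqsubseteq\|x_m\|$ for some $m\leq K$. The path can thus be continued by
\[v'\rra\|x_{m+1}\|\rra\cdots\rra\|x_N\|,\]
and by (\ref{compose}) its last term may be replaced by $\|x_0\|$. This proves the claim.

Every type in $Q$ is realized in the model, so each of its eventualities is fulfilled somewhere in the model. By (i) it is fulfilled at a state of $Q$, and that state is reachable from every other. So $Q$ is a quasimodel. By (i) again, it satisfies $\varphi$.
\end{proof}

\section{Counting with closures}\label{seccount}

For the lower bounds we store a number as the depth to which a set and its complement alternate near a point. The operations involved are Hausdorff's residues.

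\begin{defn}[rank]
For $A\subseteq X$ put
\[D_0(A)=X,\qquad D_{k+1}(A)=\cl\big(A\cap\cl(D_k(A)\setminus A)\big),\]
\[A'=A\cap\cl(D_1(A)\setminus A).\]
The {\em rank} of $A$ at $x$ is $\rho_A(x)=\sup\{k:x\in D_k(A)\}\in\N\cup\{\infty\}$.
\end{defn}

The sets $D_k(A)$ are closed and decreasing, so $\rho_A(y)\leq\rho_A(x)$ for all $y$ near $x$. The rank at $x$ depends only on what happens in a neighborhood of $x$. Put
\[\delta_\alpha\psi=\Diamond(\alpha\wedge\Diamond(\neg\alpha\wedge\psi)),\qquad\alpha'=\alpha\wedge\Diamond(\neg\alpha\wedge\delta_\alpha\top).\]
If $\alpha$ defines $A$, then $\delta_\alpha^k\top$ defines $D_k(A)$ and $\alpha'$ defines $A'$. In that case we write $\rho_\alpha$ for $\rho_A$.

\begin{lem}\label{rank}
\begin{enumerate}
\item If $h:Y\to X$ is continuous, then $h(D_k(h^{-1}A))\subseteq D_k(A)$. Equality holds if $h$ is closed and onto.
\item $\rho_{A'}=\max(\rho_A-1,0)$.
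\item Consider the chain $\{0,\dots,H\}$, whose open sets are the upward closed sets. For $2c\leq H$ let $A_c=\{0,2,\dots,2c-2\}$, with $A_0=\varnothing$. Then $\rho_{A_c}(0)=c$, and $A_c'=A_{c-1}$ if $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Use induction on $k$. Taking images commutes with intersecting with a preimage, and $h(\cl E)\subseteq\cl h(E)$, with equality when $h$ is closed.

2. Let $F=\cl(D_1(A)\setminus A)$. Since $A'\subseteq F\subseteq\cl(X\setminus A')$, we have $D_1(A')=\cl A'=D_2(A)$. This set lies in the closed set $F$, on which $A$ and $A'$ agree. Hence $D_k(A')=D_{k+1}(A)$ for all $k\geq1$.

3. For $c>0$ we have $D_1(A_c)=\{0,\dots,2c-2\}$, which gives $A_c'=A_{c-1}$. Now apply part 2.
\end{proof}

A {\em counter machine} has finitely many states, counters and transitions $(q,\vec\varepsilon,q^+)$. Each $\varepsilon_j$ is one of the operations {\em keep}, {\em inc}, {\em dec} and {\em zero}, applied to the $j$th counter. The operation {\em dec} is legal only on a positive value, and {\em zero} is legal only on the value $0$, which it keeps. There is an initial state $q_0$, and there may be a final state $q_f$, which no transition leaves. We treat states as variables, and put
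\begin{align*}
\mathrm{Op}^{\rm keep}(p)&=\Box(p\leftrightarrow\nx p),&
\mathrm{Op}^{\rm dec}(p)&=\delta_p\top\wedge\Box(p'\leftrightarrow\nx p),\\
\mathrm{Op}^{\rm zero}(p)&=\neg\delta_p\top\wedge\mathrm{Op}^{\rm keep}(p),&
\mathrm{Op}^{\rm inc}(p)&=\delta_{\nx p}\top\wedge\Box(p\leftrightarrow(\nx p)').
\end{align*}
Let $\mathrm{Step}$ say that at most one state holds and that, for each non-final state $q$,
\[q\to\bigvee_{(q,\vec\varepsilon,q^+)}\Big(\nx q^+\wedge\bigwedge_j\mathrm{Op}^{\varepsilon_j}(p_j)\Big).\]
The next lemma is immediate from Lemma \ref{rank}.

\begin{lem}\label{op}
\begin{enumerate}
\item If $\mathrm{Op}^\varepsilon(p)$ holds at $x$, then $\rho_{\nx p}(x)$ results from $\rho_p(x)$ by a legal application of $\varepsilon$, where $\infty\pm1=\infty$. Moreover $\rho_p(f(x))\geq\rho_{\nx p}(x)$.
\item Let $c^+$ result from $c$ by a legal application of $\varepsilon$. Suppose that an open neighborhood of $x$ has a continuous open map onto a chain $\{0,\dots,H\}$, with $2c,2c^+\leq H$, that sends $x$ to $0$. If on that neighborhood $p$ and $\nx p$ define the preimages of $A_c$ and $A_{c^+}$, then $\mathrm{Op}^\varepsilon(p)$ holds at $x$.
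\end{enumerate}
\end{lem}

Ranks therefore behave like counters that may increase by mistake. To expose the mistakes we keep the sum of the counters fixed, a device familiar from lossy counter machines \cite{mayr}.

\begin{thm}\label{thmBhard}
Let $\mathcal C$ be any class of measure-preserving systems that contains the mixing Cantor systems. The almost-everywhere logic of $\mathcal C$ is $\Pi^0_1$-hard. In particular, the almost-everywhere logic of ergodic systems is $\Pi^0_1$-complete.
\end{thm}

\begin{proof}
Let $\mathsf K$ be a deterministic two-counter machine started with zero counters. The halting problem for such machines is $\Sigma^0_1$-complete \cite{minsky}.

Build a machine $\mathsf M$ with a third counter, the {\em reserve}, and with no transition entering $q_0$. It first tests that counters $1$ and $2$ are zero. It transfers the reserve to counter $1$ and back, where a transfer is a loop ending with a zero test. It then simulates $\mathsf K$, paying for each increment from the reserve and refunding each decrement. If $\mathsf K$ halts, it transfers everything to the reserve and enters $q_f$. Thus:
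\begin{enumerate}
\item[(a)] every transition preserves the sum of the counters;
\item[(b)] every path of transitions from $q_0$ to $q_f$ tests each counter for zero;
\item[(c)] $\mathsf M$ has a run from $q_0$ to $q_f$ if and only if $\mathsf K$ halts, and such a run ends with the counter values it started with.
\end{enumerate}
Put $\varphi=q_0\wedge\Box\hf\alpha$, where
\[\alpha=\mathrm{Step}\wedge(q_0\to\Diamond q_f)\wedge\Big(\nx\bigvee_{q\neq q_0}q\to\bigvee_{q\neq q_f}q\Big).\]

\paragraph{If $\varphi$ is satisfied in a measure model, then $\mathsf K$ halts.} By Lemma \ref{conserv}, $q_0$ is satisfied in a conservative model in which $\alpha$ holds globally. Let $s=\rho_{p_1}+\rho_{p_2}+\rho_{p_3}$. By (a) and Lemma \ref{op}, $s$ does not decrease along a transition.

A $q_0$-point returns to $q_0$. No transition enters $q_0$, so its orbit must first follow transitions to $q_f$. On the way each rank drops by at most one per step, and by (b) each is zero at some time. So $s$ is finite at $q_0$-points. Each $q_0$-point has $q_f$-points arbitrarily near it, and at those close enough $s$ is no larger. Let $n$ be the least value of $s$ at a $q_f$-point. Then $n$ is finite, and $s\geq n$ at every $q_0$-point.

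The set of $q_f$-points with $s=n$ is definable. So there are $x$ and $m>0$ such that both $x$ and $f^m(x)$ belong to it. Follow this orbit backwards from time $m$. By the last conjunct of $\alpha$, a point in a state other than $q_0$ is preceded by a point in a non-final state. Since $x$ is in the final state, we meet $q_0$ at some time $i$ with $0<i<m$.

From time $i$ to time $m$ the orbit follows transitions, and $s$ goes from a value at least $n$ to the value $n$. So all the inequalities of Lemma \ref{op}.1 are equalities on this segment. The ranks then form a run of $\mathsf M$ from $q_0$ to $q_f$, and $\mathsf K$ halts.

\paragraph{If $\mathsf K$ halts, then $\varphi$ is satisfied on a mixing Cantor system.} Take a run from $q_0$ to $q_f$ with counter vectors $\vec c^{\,0},\dots,\vec c^{\,N}=\vec c^{\,0}$, each of sum $n$. We define a finite preorder with the following worlds.
\begin{itemize}
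\item Pairs $(i,h)$ with $i\in\mathbb Z/N$ and $0\leq h\leq2n$. The world $(i,h)$ sees $(i,h')$ for $h'\geq h$.
\item Worlds $u_0,\dots,u_N$. Each $u_i$ sees itself and all the pairs $(i,h)$, and $u_0$ also sees $u_N$.
\item A world $o$, which sees only itself.
\end{itemize}
Say that $(i,h)$ has {\em height} $h$ and that $u_i$ has height $0$. The variable $p_j$ holds at $(i,h)$, or at $u_i$, when its height is in $A_{c^i_j}$. The $i$th state of the run holds at $u_i$. No other variables hold anywhere.

Let $g$ consist of the edges
\begin{gather*}
(i,h)\to(i+1,h),\qquad u_i\to u_{i+1}\ \ (i<N),\qquad u_N\to(1,0),\\
(i,h)\to o,\qquad o\to(i,h),\qquad o\to u_0,\qquad o\to o.
\end{gather*}
Inspecting each kind of edge shows that $g$ is continuous. It is strongly connected and has a loop, so its Markov system is mixing.

Since $\alpha$ does not contain $\hf$, we may verify it pointwise. Its second conjunct holds because $u_0$ sees $u_N$. Its third holds because $u_{i-1}$ is the only predecessor of $u_i$ for $i\geq1$. For $\mathrm{Step}$, take a path starting at $u_i$ with $i<N$. It continues with $u_{i+1}$, so the paths with $v_0\in R(u_i)$ and $v_1\in R(u_{i+1})$ form a neighborhood of it. On this neighborhood $v_0$ and $v_1$ have the same height, and that height is a continuous open map onto $\{0,\dots,2n\}$. Lemma \ref{op}.2 applies.

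So $\varphi$ holds on the paths starting at $u_0$, which have positive measure. Lemma \ref{cantor} transfers it to a mixing Cantor system.

\medskip
Hence $\neg\varphi$ belongs to the logic of $\mathcal C$ if and only if $\mathsf K$ does not halt. The upper bound for ergodic systems is Theorem \ref{thmB}.
\end{proof}

\section{Comparing ranks with return times}\label{secclock}

A non-ergodic system can have infinitely many invariant sets arranged by rank. We use them as a fixed ruler against which return times are measured, and thereby simulate machines without errors.

\begin{thm}\label{thmC}
The almost-everywhere logic of all measure-preserving systems coincides with that of Cantor systems, and is $\Pi^1_1$-complete.
\end{thm}

The two logics coincide by Lemma \ref{cantor}. We prove the two bounds in turn.

\subsection{The upper bound}

Let $Z$ be the space in the proof of Lemma \ref{cantor} and $T$ the set of $\varphi$-types. On $Z\times T^\N$, with the shift $\sigma$, let $A_\psi$ be the set of points whose first type contains $\psi$. We claim that $\varphi$ is satisfied in a measure model if and only if there is a $\sigma$-invariant Borel probability measure $\lambda$ on $Z\times T^\N$ such that $\lambda(A_\varphi)>0$ and, for subformulas of $\varphi$ and up to null sets,
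\begin{gather*}
A_{\nx\psi}=\sigma^{-1}A_\psi,\qquad A_{\hf\psi}=\bigcap_n\sigma^{-n}A_\psi,\\
A_{\Box\psi}=\bigcup\big\{B\times T^\N:B\text{ a cylinder of }Z,\ \lambda((B\times T^\N)\setminus A_\psi)=0\big\}.
\end{gather*}
Given a measure model, apply Lemma \ref{cantor} and record the types along the orbit. Given $\lambda$, equip $Z\times T^\N$ with the topology pulled back from $Z$, and remove the union of the null open sets.

A measure is coded by its values on cylinders, and the conditions above are arithmetical in this code. So satisfiability is $\Sigma^1_1$.

\subsection{The lower bound}

Code finite sequences of natural numbers so that proper extensions have larger codes. Given a recursive tree, let $n\prec n'$ mean that $n'$ codes a node of the tree that properly extends the node coded by $n$. The tree has an infinite branch if and only if there is an infinite sequence $n_0\prec n_1\prec\cdots$, and this problem is $\Sigma^1_1$-complete \cite{rogers}.

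From the tree we can compute a machine with $k$ counters, and no transition entering $q_0$, with the following property: $n\prec n'$ if and only if some run leads from $q_0$ with first counter $n$ to $q_f$ with first counter $n'$. It begins by testing that the other counters are zero.

Besides the states we use variables $a$, $m$, $b$, and $e_j,d_j$ for $1\leq j\leq k$. Put
\begin{gather*}
E_j=d_j\wedge\neg\delta_ad_j,\qquad E^-_j=\neg e_j\wedge\nx E_j,\\
J=\Diamond(m\wedge E_1)\wedge\neg\Diamond(m\wedge\neg d_1).
\end{gather*}
For each $\psi$ among the states and the formulas $E_j$, $E^-_j$, take a new variable $\Nx\psi$, and put
\begin{align*}
C_j^{\rm keep}&=\Diamond(E_j\wedge\Nx E_j),&C_j^{\rm dec}&=\Diamond(E^-_j\wedge\Nx E_j),\\
C_j^{\rm zero}&=e_j\wedge C_j^{\rm keep},&C_j^{\rm inc}&=\Diamond(E_j\wedge\Nx E^-_j).
\end{align*}
Let $\alpha$ be the conjunction of the following formulas.
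\begin{enumerate}
\item[(A1)] $a\leftrightarrow\nx a$ and $m\leftrightarrow\nx m$.
\item[(A2)] $(\Box e\vee\Box\neg e)\wedge\ev e$, for $e\in\{b,e_1,\dots,e_k\}$.
\item[(A3)] $d_j\leftrightarrow e_j\vee\delta_a\nx d_j$, for each $j$.
\item[(A4)] $\Nx\psi\leftrightarrow\nx((b\wedge\psi)\vee(\neg b\wedge\Nx\psi))$, for each $\psi$ as above.
\item[(A5)] $q\to\bigvee_{(q,\vec\varepsilon,q^+)}\big(\Nx q^+\wedge\bigwedge_jC_j^{\varepsilon_j}\big)$, for each $q\neq q_f$.
\item[(A6)] $\ev(b\wedge\neg\bigvee_qq)$.
\item[(A7)] $q_0\to J$ and $q_f\to\Diamond(J\wedge\ev q_0)$.
\end{enumerate}
The two lemmas below show that $\varphi=q_0\wedge\Box\hf\alpha$ is satisfied in a measure model if and only if the tree has an infinite branch. This completes the proof of Theorem \ref{thmC}.

\begin{lem}\label{clocksound}
If $\varphi$ is satisfied in a measure model, then there is an infinite $\prec$-sequence.
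\end{lem}

\begin{proof}
By Lemma \ref{conserv}, $q_0$ is satisfied in a conservative model in which $\alpha$ holds globally. We first work out what the formulas mean there.

Call $\ell=\rho_a$ the {\em level}, and write $D_n$ for $D_n(V(a))$. By (A1) and Lemma \ref{rank}.1, $f(D_n)\subseteq D_n$. So $D_n$ is invariant by Lemma \ref{conserv}.2, and $\ell$ is constant on orbits. Let $\nu(x)$ be the least $n\in\N$ such that $x$ lies in the closure of the set of $m$-points of level $n$, or $\infty$ if there is none. Each of these closures is definable and is mapped into itself by $f$. So $\nu$ is also constant on orbits.

Let the {\em clock} $\kappa_j(x)$ be the least $n\geq0$ such that $e_j$ holds at $f^n(x)$. Let $F(x)$ be $f^n(x)$ for the least $n\geq1$ such that $b$ holds there. By (A2) these are well defined, and $\kappa_j$ and $\kappa_j\circ F$ are locally constant. By (A4), $\Nx\psi$ holds at $x$ if and only if $\psi$ holds at $F(x)$.

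We claim that $d_j$ holds at $x$ if and only if $\ell(x)\geq\kappa_j(x)$, and we use induction on $\kappa_j(x)$. The case $\kappa_j(x)=0$ is clear from (A3). The open set where $\kappa_j=n+1$ is mapped by $f$ into the set where $\kappa_j=n$. So on this open set $\nx d_j$ defines $f^{-1}D_n=D_n$, and by (A3) $d_j$ defines $D_{n+1}$.

It follows that $E_j$ says $\ell=\kappa_j$, that $E_j^-$ says $\ell=\kappa_j-1$, and that $J$ says $\nu=\kappa_1$. Suppose that $C_j^\varepsilon$ holds at $x$. It has a witness $z$ so close to $x$ that $\kappa_j(z)=\kappa_j(x)$ and $\kappa_j(F(z))=\kappa_j(F(x))$. Since $\ell(z)=\ell(F(z))$, the value $\kappa_j(F(x))$ results from $\kappa_j(x)$ by a legal application of $\varepsilon$.

Now let $x$ satisfy $q_0$. By (A5), the clocks at $x,F(x),F^2(x),\dots$ form a run of the machine for as long as $q_f$ is not reached. By (A6) it is reached, say at $y$. Then $\nu(x)=\kappa_1(x)\prec\kappa_1(y)$. By (A7) there is a point $z$ with $\kappa_1(z)=\kappa_1(y)$ that satisfies $J\wedge\ev q_0$. Its orbit contains a $q_0$-point $x'$, and $\nu(x')=\nu(z)=\kappa_1(y)$. So $\nu(x)\prec\nu(x')$, and we can repeat the argument with $x'$.
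\end{proof}

\begin{lem}
If there is an infinite sequence $n_0\prec n_1\prec\cdots$, then $\varphi$ is satisfied in a measure model.
\end{lem}

\begin{proof}
For each $i$ fix a run $\pi_i$ witnessing $n_i\prec n_{i+1}$. Recall that $n_i<n_{i+1}$.

Let $\Omega$ consist of the sequences of subsets of $\{b,e_1,\dots,e_k\}$ in which every finite word occurs infinitely often, with the shift and the uniform Bernoulli measure. Let $Y$ be the preorder with points $y_i$ and $z_{i,h}$, for $i,h\in\N$. Here $z_{i,h}$ sees $z_{i,h'}$ for $h'\leq h$, and $y_i$ sees $y_{i'}$ and all $z_{i',h}$ for $i'\geq i$. Give $Y$ the identity map and a probability measure that is positive on every point. Our system is the product $\Omega\times Y$.

Read $b$ and the $e_j$ off the first letter of $\omega\in\Omega$. Let $a$ hold over $z_{i,h}$ when $h$ is odd, and let $m$ hold over the points $z_{i,2n_i}$. With the notation of Lemma \ref{clocksound}, the functions $\ell$ and $\nu$ depend only on the coordinate in $Y$, and
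\[\ell(z_{i,h})=\lceil h/2\rceil,\qquad\ell(y_i)=\infty,\qquad\nu(y_i)=n_i.\]
Let $d_j$ hold where $\ell\geq\kappa_j$, and let $\Nx\psi$ hold where $\psi$ holds after applying $F$. Let a state $q$ hold at $(\omega,y_i)$ if some final segment of $\pi_i$ begins in $q$ and has as its successive counter vectors the clock vectors at $\omega,F(\omega),F^2(\omega),\dots$. No state holds elsewhere.

We check $\alpha$ pointwise. Formulas (A1)--(A4) hold by construction and by the computation in Lemma \ref{clocksound}. Formula (A5) holds because $y_i$ sees points of every finite level.

Any finite list of clock vectors is produced by some word. Indeed, take blocks longer than all the entries, begin each with $b$, and place each $e_j$ once in each block at the required position. This has two consequences. First, (A6) holds, since a clock larger than every value in $\pi_i$ excludes all states over $y_i$. Second, $\ev q_0$ holds at every point $(\omega,y_i)$. Formula (A7) follows, with $(\omega,y_{i+1})$ as the witness for $(\omega,y_i)$.

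Every set to which $\Diamond$ is applied in $\alpha$ has an open fibre in $\Omega$ over each point of $Y$. Such a set meets an open set only if it does so in positive measure. So the two semantics agree on $\alpha$. Finally, $q_0$ holds on a set of positive measure.
\end{proof}

\section{The unit interval}\label{secint}

We return to the pointwise semantics and to the class considered by Kremer and Mints. Here the errors in Lemma \ref{op} can be removed by connectedness, at a suitably chosen point.

\begin{thm}\label{thmD}
The pointwise logic of the continuous maps of $[0,1]$ that preserve Lebesgue measure is $\Pi^1_1$-hard.
\end{thm}

\begin{proof}
It is $\Sigma^1_1$-hard to decide whether a non-deterministic two-counter machine has an infinite run that starts in $q_0$ with zero counters and visits $q_0$ infinitely often \cite{ah}. Given such a machine, with no final state, take new variables $l$ and $s$ and put
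\begin{align*}
\beta&=\neg l\wedge\neg s\wedge\Diamond(s\wedge\neg l)\wedge\Box(l\leftrightarrow\nx l)\wedge\Box(s\leftrightarrow\nx s)\wedge\mathrm{Step}\wedge\ev q_0,\\
\theta&=q_0\wedge\neg\delta_{p_1}\top\wedge\neg\delta_{p_2}\top\wedge\hf\beta,\\
\gamma&=\Diamond\Box l\wedge\neg\Box l,\\
\varphi&=\gamma\wedge\Box(\gamma\to\theta).
\end{align*}

\paragraph{From a model to a run.} Suppose that $\varphi$ holds at $w\in[0,1]$. Then $w$ is a boundary point of the open set $V(\Box l)$. Take a point of this set close to $w$, and move from it towards $w$ until first leaving the set, at $x_0$. Then $x_0$ satisfies $\gamma$, and hence $\theta$. It is also {\em flanked}, meaning that it is an endpoint of a non-degenerate open interval of $l$-points. Put $x_n=f^n(x_0)$.

Suppose that $x_n$ is flanked. The image of a short flanking interval is connected and consists of $l$-points. It has $x_{n+1}$ in its closure but does not contain it. So $x_{n+1}$ is flanked too.

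Let $K$ be a compact interval that is a neighborhood of $x_n$. We have just seen that $f(K)$ contains an interval flanking $x_{n+1}$. It also contains points satisfying $s\wedge\neg l$ arbitrarily close to $x_{n+1}$. These differ from $x_{n+1}$, so they lie on its other side. As $f(K)$ is an interval, it is a neighborhood of $x_{n+1}$.

Now suppose that $\rho_{p_j}(x_{n+1})\geq k$. This remains true in the subspace $f(K)$, and $f:K\to f(K)$ is closed and onto. Apply Lemma \ref{rank}.1 to this map, and then to the inclusion of $K$ in $[0,1]$. It shows that $K$ contains a point where $\rho_{\nx p_j}\geq k$. Since $K$ can be arbitrarily small, $\rho_{\nx p_j}(x_n)\geq k$.

So the inequality of Lemma \ref{op}.1 is an equality along this orbit. The ranks at $x_0,x_1,\dots$ form a run from zero counters, and it visits $q_0$ infinitely often.

\paragraph{From a run to a model.} Let the run have counter vectors $\vec c^{\,0},\vec c^{\,1},\dots$. We use the tent map $f(x)=1-|2x-1|$, which preserves Lebesgue measure. Each binary sequence is an itinerary of exactly one point, with respect to the closed halves of $[0,1]$. The point depends continuously on the sequence, and two distinct sequences give the same point only if both are eventually zero.

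Let $x_0$ have itinerary $1\,01\,001\,0001\dots$, and put $x_n=f^n(x_0)$. The shifts of this sequence are distinct and accumulate only at eventually zero sequences. So the $x_n$ are distinct, avoid $0$, $1/2$ and $1$, and none is a limit of the others. Surround them by pairwise disjoint open intervals. On each interval choose an affine coordinate $u$, vanishing at $x_n$, in such a way that $f$ is the identity near $0$ in these coordinates.

Let $h(u)=k$ if $u$ is a sum of $k$ distinct numbers of the form $4^{-i}$ with $i\geq1$, and let $h(u)=\infty$ if there is no such $k\in\N$. The sets $\{u:h(u)\leq k\}$ are closed. Each point with $h(u)=k$ is a limit of points with any prescribed larger value of $h$. So for each $H$, the map $\min(h,H)$ is continuous and open from any neighborhood of $0$ onto the chain $\{0,\dots,H\}$.

On the $n$th interval, let $l$ hold where $u<0$, let $s$ hold where $u>0$, and let $p_j$ hold where $h(u)\in A_{c^n_j}$. Let the $n$th state of the run hold at $x_n$. No variables hold elsewhere. By Lemma \ref{op}.2, $\beta$ holds at every $x_n$. So $\theta$ holds at $x_0$, which is the only point of its interval satisfying $\gamma$. Hence $\varphi$ holds at $x_0$.
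\end{proof}

Theorem \ref{thmD} is only a lower bound, and we have not determined the exact complexity over $[0,1]$. Theorem \ref{thmA} leaves two questions open. Its proof does not produce compact models, so it does not describe the pointwise logic of compact measure-preserving systems. We also do not know whether the inference given after it can be replaced by the single axiom scheme $\Box\psi\to\Diamond\hf\ev\Box\psi$.

\end{document}
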